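\documentclass[aps,prd,preprint,amsfonts,amssymb,amsmath,nofootinbib]{revtex4-1}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\begin{document}

\title{The exterior of a regular star and constraints on covariant \texorpdfstring{$f(Q)$}{f(Q)} gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We constrain the model $f(Q)=Q+\alpha Q^{n}$ without choosing an ansatz for the static affine connection or an equation of state for the source.
We prove that a static spherical body with a regular center and nonnegative pressures has only one possible asymptotically flat exterior for each mass.
This exterior is never the Schwarzschild solution, and it carries the more weakly constrained of the two connections used in Solar System tests.
We then derive inequalities among the mass, radius, and surface gravity that hold to all orders in $\alpha$ and in the compactness.
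With conservative inputs from PSR J0740+6620 and the X-ray burster 4U 1820$-$30, and a burster mass below $3M_{\odot}$, they give $-8.2\times10^{3}<\alpha/\text{km}^{2}<2.0\times10^{2}$ for $n=2$ and $-1.9\times10^{5}<\alpha/\text{km}^{4}<6.6\times10^{7}$ for $n=3$.
These limits improve the applicable Solar System bounds by 15 and more than 32 orders of magnitude, respectively.
For $n=2$ they are also more than two orders of magnitude tighter than the recent white-dwarf constraints.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

General relativity (GR) can be written in terms of a flat and torsion-free connection, with the nonmetricity scalar $Q$ as its Lagrangian.
Replacing $Q$ by a nonlinear function gives $f(Q)$ gravity~\cite{BHK}, in which the connection has its own field equation and affects the metric~\cite{Zhao,DFHK}.
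A measurement therefore constrains $f$ only after the connection around the source has been determined.

The Solar System analysis of Wang, Hu, and Katsuragawa~\cite{WHK} shows how much depends on this step.
They studied the correction $\alpha Q^{n}$ for two connections found in Ref.~\cite{DFHK}, namely $\Gamma^{r}_{\ \theta\theta}=-r/\sqrt{g_{rr}}$ (Case I) and $\Gamma^{r}_{\ \theta\theta}=+r/\sqrt{g_{rr}}$ (Case II).
For $n=2$, their limits on $|\alpha|$ are $10^{18}$--$10^{19}\,\text{km}^{2}$ in Case I and $10^{-5}$--$10^{-4}\,\text{km}^{2}$ in Case II.
The vacuum equations also admit solutions with connection hair, and they admit the Schwarzschild metric with $Q=0$, which would give no limit at all.
Exteriors of the GR form are in fact adopted or suggested in recent work on neutron stars~\cite{HPM,AF}.

The work closest to ours is that of Otoniel, Souza, Rebou\c{c}as, and Pretel~\cite{OSRP}.
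For $n=2$, they integrated the connection equation once and showed that a power series at the center of a perfect-fluid star selects Case I.
They continued that branch outward and fitted white-dwarf models, obtaining posterior medians of $-1.12\times10^{6}\,\text{km}^{2}$ and $1.85\times10^{7}\,\text{km}^{2}$ for the two signs of $\alpha$.
An expansion at the center leaves open whether the solution can change branch farther out, since a star is not analytic across its interfaces or its surface.

The Case I equations coincide with those of covariant $f(T)$ gravity.
In the quadratic $f(T)$ model, the vacuum solution for $\alpha>0$ is known to end at a singular radius, which must restrict the size of a source~\cite{DIS}.
Stars have also been constructed numerically in that model~\cite{IS,LCZ}.
Ref.~\cite{LCZ} quotes one-sided limits on $\alpha$ of a few $\text{km}^{2}$, whose value and sign depend on the assumed equation of state (EOS).

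This work goes further in two ways.
First, we determine the exterior by a global argument, valid for general $f$, which allows anisotropic and layered matter and changes of branch inside the body.
Second, we derive exact inequalities obeyed by this exterior, and use them to bound $\alpha$ from both sides, for every integer $n\ge2$, with no EOS.

Sec.~\ref{sec:solutions} contains the field equations and the determination of the exterior.
Sec.~\ref{sec:tests} derives the observables and the inequalities, and Sec.~\ref{sec:constraints} applies them to data.
We compare with earlier bounds in Sec.~\ref{sec:conclusions}.
We use $c=G=1$ and $M_{\odot}=1.4766\,\text{km}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Static and spherically symmetric solutions with a source}
\label{sec:solutions}

We consider the action
\begin{align}
\label{action}
S=\frac{1}{16\pi}\int d^{4}x\sqrt{-g}\,f(Q)+S_{\rm matter}\,,
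\qquad
Q=\mathring{R}+\mathring{\nabla}_{\mu}\big(Q^{\mu}-\tilde{Q}^{\mu}\big)\,.
\end{align}
Here $Q_{\alpha}=Q_{\alpha\mu}{}^{\mu}$ and $\tilde Q_{\alpha}=Q^{\mu}{}_{\mu\alpha}$ are the traces of $Q_{\alpha\mu\nu}=\nabla_{\alpha}g_{\mu\nu}$, a ring marks Levi-Civita quantities, and matter couples only to the metric.\footnote{This is the sign convention of Refs.~\cite{DFHK,OSRP}. Ref.~\cite{WHK} prints the opposite sign in its definition of $Q$, but its metric functions correspond to Eq.~\eqref{action}, as we check in Sec.~\ref{sec:precession}. The parameter $\alpha$ is thus the same in all of these works.}
In this section $f$ is any nonlinear real-analytic function with $f(0)=0$ and $f_{Q}(0)=1$.
We omit the cosmological constant $\Lambda\simeq10^{-46}\,\text{km}^{-2}$, since the smallest $|Q|$ probed below is about $10^{-27}\,\text{km}^{-2}$.

It is convenient to use $q=-Q$ and the functions
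\begin{align}
\label{defs}
F(q)=-f(-q)\,,\quad \Phi=F_{q}\,,\quad V=q\Phi-F\,,\quad J=2q\Phi-F\,,\quad D=\Phi+2q\Phi_{q}\,.
\end{align}
Let $q_{c}$ be the first positive zero of $D$, with $q_{c}=\infty$ if there is none.
Since $D(0)=1$, $J_{q}=D$, and $(\sqrt{q}\,\Phi)_{q}=D/(2\sqrt{q})$, we have
\begin{align}
\label{signs}
\Phi>0\,,\quad F>0\,,\quad J>0\qquad\text{for}\quad 0<q\le q_{c}\,.
\end{align}

\subsection{Nonmetricity scalar}

We write the metric in terms of the proper radial length $\ell$,
\begin{align}
ds^{2}=-N^{2}dt^{2}+d\ell^{2}+r^{2}d\Omega^{2}\,.
\end{align}
With a dot for $d/d\ell$, we define
\begin{align}
w=\dot r\,,\qquad a=\frac{\dot N}{N}\,,\qquad u=\frac{1-w}{r}\,.
\end{align}
Thus $g_{rr}=w^{-2}$ in the areal coordinate, and $a$ is the proper acceleration of a static observer.

The flat, torsion-free, stationary, and spherically symmetric connections were classified in Sec.~III of Ref.~\cite{DFHK}.
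For all of them, $\Gamma^{\theta}_{\ t\theta}$ and $\Gamma^{t}_{\ tt}+\Gamma^{\ell}_{\ t\ell}$ are constants.
We call the connection \emph{static} when both constants vanish.
This holds if the connection is invariant under $t\to-t$, and also if these components approach their Minkowski values at infinity.
The flatness conditions, Eq.~(3.20) of Ref.~\cite{DFHK}, then give $\Gamma^{t}_{\ tt}=\Gamma^{t}_{\ t\ell}=\Gamma^{\ell}_{\ tt}=\Gamma^{\ell}_{\ t\ell}=0$ and $\Gamma^{\ell}_{\ \theta\theta}\Gamma^{\theta}_{\ \ell\theta}=-1$.
Every static connection therefore has
\begin{align}
\Gamma^{\theta}_{\ \ell\theta}=\frac{x}{r}\,,\qquad \Gamma^{\ell}_{\ \theta\theta}=-\frac{r}{x}\,,
\end{align}
where $x(\ell)$ is a function without zeros.
Case I is $x=1$, and Case II is $x=-1$.

In terms of $L^{\alpha}_{\ \mu\nu}=\Gamma^{\alpha}_{\ \mu\nu}-\mathring\Gamma^{\alpha}_{\ \mu\nu}$, the vector in Eq.~\eqref{action} is $Q^{\alpha}-\tilde Q^{\alpha}=g^{\mu\nu}L^{\alpha}_{\ \mu\nu}-g^{\alpha\beta}L^{\lambda}_{\ \lambda\beta}$.
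Only its radial component contributes to the divergence, and the quantities we need are
\begin{align}
g^{\mu\nu}L^{\ell}_{\ \mu\nu}&=a+\Gamma^{\ell}_{\ \ell\ell}+\frac{2}{r}\Big(w-\frac1x\Big)\,,
\qquad
L^{\lambda}_{\ \lambda\ell}=-a+\Gamma^{\ell}_{\ \ell\ell}+\frac{2}{r}(x-w)\,,
\\
\mathring R&=-\frac{2\ddot N}{N}-\frac{4aw}{r}-\frac{4\dot w}{r}+\frac{2(1-w^{2})}{r^{2}}\,.
\end{align}
Substituting them into Eq.~\eqref{action}, we obtain
\begin{align}
\label{qsplit}
q=q_{\rm I}+\frac{\dot W}{Nr^{2}}\,,
\qquad
W=2Nr\,\frac{(x-1)^{2}}{x}\,,
\end{align}
where the Case I value of $q$ is
\begin{align}
\label{qI}
q_{\rm I}=2u(2a-u)=2u^{2}+4u(a-u)=2a^{2}-2(a-u)^{2}\,.
\end{align}
The connection enters only through $W$.

\subsection{Field equations for a regular body}

Let $T^{\mu}_{\ \nu}=\text{diag}(-\rho,p_{r},p_{t},p_{t})$ vanish for $r>R$.
By a \emph{regular body} we mean a solution with a static connection and the following properties.
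\begin{enumerate}
\item[(i)] $N$ and $w$ are positive. The functions $N$, $w$, $a$, $x$, $Q$, and $p_{r}$ are continuous and piecewise $C^{1}$. The density may jump, but there are no surface layers. For $r>R$ all fields are smooth.
\item[(ii)] As $r\to0$, we have $w\to1$, while $a$, $\dot Q$, and the orthonormal components of $Q_{\alpha\mu\nu}$ stay bounded.
\item[(iii)] As $r\to\infty$, we have $N\to1$, $w\to1$, $Q\to0$, and $r^{2}a\to M>0$.
\item[(iv)] $p_{r}\ge0$ and $p_{t}\ge0$.
\end{enumerate}
The constant $M$ is the mass measured by distant orbits.

Any solution makes the action stationary under variations that preserve the symmetry, and these necessary conditions are all that we use.
We put $d\ell=h\,dy$ and denote $d/dy$ by a prime.
The gravitational action per unit time is $-\frac14\int hNr^{2}F\,dy$, and $\delta(hNr^{2}F)=\Phi\,\delta(hNr^{2}q)-V\delta(hNr^{2})$.
By Eq.~\eqref{qsplit}, we may thus vary
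\begin{align}
\label{lagr}
\mathcal L=hNr^{2}V-\Phi\left[4rN'\Big(1-\frac{r'}{h}\Big)-2hN\Big(1-\frac{r'}{h}\Big)^{2}\right]+\Phi'W
\end{align}
with $\Phi$ and $V$ held fixed.
Matter adds $16\pi hNr^{2}(-\rho\,\delta N/N+p_{r}\,\delta h/h+2p_{t}\,\delta r/r)$ to $\delta\mathcal L$.

Dragging the connection alone along a vector field $\zeta\,\partial_{\ell}$ keeps it flat and torsion-free, and gives $\delta x=r\,d(\zeta x/r)/d\ell$.
Stationarity for all $\zeta$ requires
\begin{align}
\label{charge}
Nr^{2}\left(1-x^{-2}\right)\dot\Phi=\text{const}\,.
\end{align}
For quadratic $f$, this first integral and its vanishing at a regular center appear in Ref.~\cite{OSRP}.
In our setting, $Q_{\ell\theta\theta}/r^{2}=-2(x-w)/r$ is bounded by (ii), so $x\to1$ at the center and the constant is zero.
Since $x$ has no zeros, it is positive everywhere.
Hence
\begin{align}
\label{comp}
W\ge0\,,\qquad W|_{r=0}=0\,,\qquad (x-1)\,\dot\Phi=0\,.
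\end{align}
This excludes Case II and connection hair.
It still allows regions with $x=1$ to alternate with regions of constant $q$.

Because $W$ is quadratic in $x-1$, Eq.~\eqref{comp} shows that the last term of Eq.~\eqref{lagr} drops out of the metric variations.
Varying $h$, $N$, and $r$ gives, respectively,
\begin{align}
\label{E1}
4\Phi(a-u)&=r\left(\Phi q_{\rm I}+V+16\pi p_{r}\right)\,,
\\
\label{E2}
\frac{d}{d\ell}\left(r^{2}\Phi u\right)&=r^{2}\left(4\pi\rho-\tfrac14V-\tfrac12\Phi u^{2}\right)\,,
\\
\label{E3}
\frac{d}{d\ell}\left[Nr\Phi(a-u)\right]&=Nr\left(8\pi p_{t}+\tfrac12V-\Phi au\right)\,.
\end{align}
We will use three consequences of these equations:
\begin{align}
\label{virial}
\frac{d}{d\ell}\left[Nr^{2}\Phi(a-u)\right]&=Nr^{2}\left[4\pi(p_{r}+2p_{t})+\tfrac14(3V-\Phi q_{\rm I})\right]\,,
\\
\label{gauss}
\frac{d}{d\ell}\left(Nr^{2}\Phi a\right)&=Nr^{2}\left[4\pi(\rho+p_{r}+2p_{t})+\tfrac12V\right]\,,
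\\
\label{null}
w\Phi\,\frac{d}{d\ell}\ln\frac{N}{w}&=r\left[4\pi(\rho+p_{r})-u\dot\Phi\right]\,.
\end{align}
The first follows from Eqs.~\eqref{E1} and \eqref{E3} with $\dot r=1-ru$.
The second follows from Eqs.~\eqref{virial} and \eqref{E2} with $\dot N=Na$.
The third follows from Eqs.~\eqref{E1} and \eqref{E2} with $\dot w=-d(ru)/d\ell$.

\subsection{The exterior solution}
\label{sec:exterior}

Consider a vacuum interval on which $\dot q\neq0$.
The zeros of $\Phi_{q}$ are isolated, so Eq.~\eqref{comp} and continuity give $x=1$ and $q=q_{\rm I}$ on this interval.
Eqs.~\eqref{E1} and \eqref{qI} then become
\begin{align}
\label{alg}
a-u=\frac{rJ}{4\Phi}\,,
\qquad
(\Phi a)^{2}=H(q,r)\equiv\frac{q\Phi^{2}}{2}+\frac{r^{2}J^{2}}{16}\,.
\end{align}
Note that $H_{q}=D(4\Phi+r^{2}J)/8$.
We differentiate the second relation and use $d(\Phi a)/d\ell=V/2-\Phi a(a+2w/r)$ from Eq.~\eqref{gauss}.
With $2\Phi a^{2}-V=F+2\Phi(a-u)^{2}$, the result is
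\begin{align}
\label{master}
\frac{D}{8}\left(4\Phi+r^{2}J\right)\dot q
=-\Phi a\left[F+2\Phi(a-u)^{2}\right]-\frac{4w\Phi^{2}a^{2}}{r}-\frac{wrJ^{2}}{8}\,.
\end{align}
By continuity, Eqs.~\eqref{alg} and \eqref{master} hold on the closure, within $r>R$, of the set where $\dot q\ne0$.
By Eq.~\eqref{signs}, the right-hand side of Eq.~\eqref{master} is strictly negative when $a>0$ and $0<q\le q_{c}$.
We now proceed in four steps.

\subsubsection{Behavior at large radius}

On the closure just mentioned, Eqs.~\eqref{qI} and \eqref{alg} give $q-(1-w)J/\Phi=2u^{2}$.
At large $r$ we have $w\to1$, $a>0$, and $J/\Phi=q\,[1+O(q)]$ with $q\to0$, so $q\ge0$.
The value $q=0$ would force $u=a=0$.
Hence $0<q<q_{c}$, and Eq.~\eqref{master} gives $\dot q<0$.

For large $r_{1}$, the set where $\dot q\neq0$ is therefore both open and closed in $(r_{1},\infty)$.
Either $\dot q<0$ on the whole of this interval, or $q$ is constant on it.
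In the second case the constant is zero by (iii).

\subsubsection{Exclusion of the Schwarzschild exterior}

Suppose that $q=0$ at large $r$, and let $(r_{0},\infty)$ be the largest such interval.
It may extend into the body.
If $W(r_{0})$ were positive, Eq.~\eqref{comp} would make $\Phi$, and hence $q$, constant around $r_{0}$, contrary to the definition of $r_{0}$.
Thus $W(r_{0})=0$.
If $r_{0}>0$, this is a minimum of $W$, which is $C^{1}$ by Eq.~\eqref{qsplit}.
Then $\dot W(r_{0})=0$, and so $q_{\rm I}(r_{0})=q(r_{0})=0$.

For $r>r_{0}$ we have $\Phi=1$, $V=0$, and $\dot W=-Nr^{2}q_{\rm I}$.
Define $Y=W-4Nr^{2}(a-u)$.
Eqs.~\eqref{virial} and \eqref{E1} give
\begin{align}
\dot Y=-16\pi Nr^{2}(p_{r}+2p_{t})\le0\,,
\qquad
Y(r_{0})=-16\pi Nr^{3}p_{r}\big|_{r_{0}}\le0\,.
\end{align}
The second relation also holds for $r_{0}=0$, where both sides vanish.
At large $r$ the metric is Schwarzschild, so $r^{2}(a-u)\to0$ and $\lim Y=\lim W\ge0$.
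Therefore $Y$ vanishes identically, and (iv) gives $p_{r}=p_{t}=0$ for $r>r_{0}$.

Eqs.~\eqref{qI} and \eqref{E1} now yield $wq_{\rm I}=2u^{2}$.
The nonnegative function $W$ thus starts from zero and cannot increase, so $q_{\rm I}=u=0$.
Eq.~\eqref{E1} gives $a=0$, which contradicts $M>0$.
We conclude that $\dot q<0$ at large $r$.

\subsubsection{Continuation to the surface}

Let $(r_{*},\infty)$, with $r_{*}\ge R$, be the largest interval on which $\dot q<0$, $q<q_{c}$, and $a>0$.
Suppose that $r_{*}>R$.
At $r_{*}$ we have $0<q\le q_{c}$, and $a>0$ because $2a^{2}\ge q$.
Eq.~\eqref{master} gives $D\dot q<0$ there.
Since $D\ge0$, it follows that $D>0$ and $\dot q<0$.
All three strict inequalities then hold in a neighborhood of $r_{*}$, which is a contradiction.
Hence $r_{*}=R$.

\subsubsection{Uniqueness}

Put $s=1/r$, $m=r^{2}\Phi a$, and $z=r^{4}q$.
Eqs.~\eqref{alg} and \eqref{gauss} read
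\begin{align}
\label{ode}
m^{2}=\frac{z\Phi^{2}}{2}+\frac{s^{2}}{16}\Big(\frac{J}{s^{4}}\Big)^{2}\,,
\quad
w=1-\frac{sm}{\Phi}+\frac{s^{2}}{4\Phi}\frac{J}{s^{4}}\,,
\quad
\frac{dm}{ds}=\frac1w\Big(\frac{m^{2}}{\Phi}-\frac{V}{2s^{4}}\Big)\,.
\end{align}
The functions $\Phi$, $J/s^{4}$, and $V/s^{4}$ are analytic in $(z,s)$ at $s=0$, where $m\to M$ and $z\to2M^{2}$.
By the implicit function theorem, the first relation determines $z(m,s)$ near this point.
The last is then a regular differential equation with $m(0)=M$, and its solution is unique.

Farther in, Eq.~\eqref{alg} expresses $a$, $u$, and $w$ as smooth functions of $q$ and $r$.
Since $D>0$ and $w>0$, Eq.~\eqref{master} is a regular first-order equation for $q(r)$, so uniqueness extends to all $r>R$.
Finally, $N$ follows from $a$ and $N(\infty)=1$.

We have thus proved the following statement.
\emph{Outside a regular body, the metric and $Q$ are determined by $M$ alone, and}
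\begin{align}
\label{result}
x=1\,,\qquad a>0\,,\qquad 0<q<q_{c}\,,\qquad \dot q<0\qquad (r>R)\,.
\end{align}

Two further inequalities will be useful.
Because $0<J<2q\Phi$, Eq.~\eqref{alg} gives $0<a-u<rq/2$, and then $u>0$ by Eq.~\eqref{qI}.
Using $q\le2a^{2}$, we find $a^{2}=q/2+(a-u)^{2}\le(q/2)(1+r^{2}a^{2})$.
We can also write $a-u<rq/2$ as $a-u<(1-w)(2a-u)$.
These two relations are
\begin{align}
\label{aux}
q\ge\frac{2a^{2}}{1+r^{2}a^{2}}\,,
\qquad
(2w-1)\,ra\le w(1-w)\,.
\end{align}
By continuity, they and Eq.~\eqref{alg} also hold at $r=R$.

Since $u>0$ and $\Phi$ is not constant, Eq.~\eqref{null} shows that $N/w$ is not constant.
The exterior is therefore never the Schwarzschild solution.
This does not conflict with the GR-like series of Ref.~\cite{HPM}, whose equations are divided by a factor that vanishes in Case I.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
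\section{Calculations for the tests}
\label{sec:tests}

We now specialize to $f(Q)=Q+\alpha Q^{n}$ with integer $n\ge2$.
In terms of $\beta=(-1)^{n-1}\alpha$,
\begin{align}
F=q+\beta q^{n}\,,\quad
\Phi=1+n\beta q^{n-1}\,,\quad
V=(n-1)\beta q^{n}\,,\quad
D=1+n(2n-1)\beta q^{n-1}\,.
\end{align}
We first recover the weak-field limit.
We then treat the two signs of $\beta$ without approximation.

\subsection{Pericenter precession}
\label{sec:precession}

At leading order in $M/r$, Eq.~\eqref{ode} gives $m=M$ and $q=2a^{2}$, that is,
\begin{align}
\label{newton}
\Phi(2a^{2})\,a=\frac{M}{r^{2}}\,.
\end{align}
This is the spherical form of the Bekenstein--Milgrom equation~\cite{BM}, which is known to be the Newtonian limit of such actions~\cite{Milgrom}.
Gravity is strengthened for $\beta<0$ and weakened for $\beta>0$.

To first order in $\beta$, the acceleration is multiplied by $1+\delta$, where $\delta=-n\beta(2M^{2}/r^{4})^{n-1}$.
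Integration gives the correction
\begin{align}
\delta(N^{2})=-\alpha\,\frac{(-1)^{n}2^{n}nM^{2n-1}}{(4n-3)\,r^{4n-3}}\,,
\end{align}
which agrees with the Case I metric of Ref.~\cite{WHK}.
A nearly circular orbit acquires the extra advance $-\pi r\,d\delta/dr=4\pi(n-1)\delta$ per revolution.
For $n=2$ this is $16\pi\alpha M^{2}/r^{4}$, again as in Ref.~\cite{WHK}.
Its ratio to the GR advance $6\pi M/r$ is
\begin{align}
\label{prec}
\frac{\Delta\phi_{\alpha}}{\Delta\phi_{\rm GR}}=\frac{8\alpha M}{3r^{3}}\qquad(n=2)\,.
\end{align}

\subsection{Mass-radius inequality}
\label{sec:MR}

For $\beta<0$ the critical value of $q$ is finite,
\begin{align}
\label{qc}
q_{c}=\big[n(2n-1)|\alpha|\big]^{-1/(n-1)}\,,
\end{align}
and Eq.~\eqref{result} limits the field that a body can produce.
This is the obstruction seen in the $f(T)$ vacuum solutions of Ref.~\cite{DIS}, and a similar one is known for K-mouflage scalars~\cite{BV}.
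We turn it into an explicit relativistic condition on $M$ and $R$.

In the exterior we have $V<0$, $0<\Phi<1$, and $\dot\Phi>0$.
By Eqs.~\eqref{gauss} and \eqref{null}, both $Nr^{2}\Phi a$ and $N/w$ decrease outward, so
\begin{align}
Nr^{2}\Phi a\ge M\,,\qquad N\ge w\,.
\end{align}
It follows that
\begin{align}
\frac{dN^{2}}{dr}=\frac{2N^{2}a}{w}\ge2Na\ge\frac{2M}{r^{2}\Phi}\ge\frac{2M}{r^{2}}\,.
\end{align}
Integrating from $R$ to infinity gives $N(R)^{2}\le1-2M/R$.
Hence $(\Phi a)^{2}\ge M^{2}/[R^{3}(R-2M)]$ at the surface.

On the other hand, $H$ increases with $q$ for $0<q<q_{c}$, so $(\Phi a)^{2}\le H(q_{c},R)$.
At $q=q_{c}$ we have $\Phi=(2n-2)/(2n-1)$ and $J=(n-1)q_{c}/n$.
Therefore \emph{every regular body in a model with $\beta<0$ satisfies}
\begin{align}
\label{MR}
\frac{M^{2}}{R^{3}(R-2M)}\le\frac{2(n-1)^{2}}{(2n-1)^{2}}\,q_{c}+\frac{(n-1)^{2}}{16n^{2}}\,R^{2}q_{c}^{2}\,.
\end{align}
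The inequality remains true if $M$ is replaced by a lower limit and $R$ by an upper limit.

For $n=2$ and $M/R\to0$, it reduces to $27\alpha M^{2}\le R^{4}$.
This is exactly the condition for Eq.~\eqref{newton}, with $M$ replaced by the enclosed mass, to be solvable throughout a uniform ball.
In that limit the constant cannot be improved without information on the matter.

\subsection{Eddington flux}
\label{sec:Edd}

For $\beta>0$ we have $V>0$ and $\dot\Phi<0$, and the same two equations give the opposite inequalities,
\begin{align}
\label{screen}
Nr^{2}\Phi a\le M\,,\qquad N\le w\,.
\end{align}
A measurement of the surface gravity thus bounds $\Phi$ from above.

Thermonuclear X-ray bursts provide such a measurement in any metric theory, as pointed out by Psaltis~\cite{Psaltis}.
When the photosphere of a radius-expansion burst returns to the surface, the local flux equals $a/\kappa$, where $\kappa$ is the opacity.
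The luminosity is redshifted by $N^{2}$ on its way to an observer at distance $d$, who measures the touchdown flux $F_{\rm td}$.
The cooling tail gives the apparent angular size $A_{\infty}=R^{2}/(N^{2}d^{2}f_{c}^{4})$, where $f_{c}$ is the color correction.
Here, as usual, the surface is taken to lie outside any photon sphere.
The observations therefore determine the two lengths
\begin{align}
\label{obs}
\mu\equiv N^{2}R^{2}a=\frac{\kappa\,d^{2}F_{\rm td}}{c^{3}}\,,
\qquad
R_{\infty}\equiv\frac{R}{N}=f_{c}^{2}\,d\sqrt{A_{\infty}}\,,
\end{align}
where $N$ and $a$ are surface values and we have restored $c$.
No gravitational field equation enters these relations.

We insert $a=\mu/(N^{4}R_{\infty}^{2})$ and $Ra=\mu/(N^{3}R_{\infty})$ into the first inequality of Eq.~\eqref{aux}.
For either sign of $\beta$, this gives
\begin{align}
\label{qlow}
q(R)\ge\frac{2\mu^{2}}{N^{2}R_{\infty}^{2}\left(N^{6}R_{\infty}^{2}+\mu^{2}\right)}\,.
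\end{align}
Eq.~\eqref{screen} gives $\Phi\le NM/\mu$ at the surface.
Therefore \emph{every regular body in a model with $\beta>0$ satisfies}
\begin{align}
\label{Edd}
\beta\le\frac1n\left(\frac{NM}{\mu}-1\right)
\left[\frac{N^{2}R_{\infty}^{2}\left(N^{6}R_{\infty}^{2}+\mu^{2}\right)}{2\mu^{2}}\right]^{n-1}.
\end{align}
The right-hand side increases with $N$, $M$, and $R_{\infty}$, and decreases with $\mu$.

We always have $N<1$, since $a>0$ outside the body.
For $\beta>0$ we can do better.
Suppose that $N>0.9$, so that $w\ge N>0.9$.
The second inequality of Eq.~\eqref{aux} gives
\begin{align}
\frac{\mu}{R_{\infty}}=N^{3}Ra\le\frac{w^{4}(1-w)}{2w-1}\,.
\end{align}
The last expression decreases on $0.8\le w\le1$ and equals $0.0820$ at $w=0.9$.
Hence
\begin{align}
\label{Nbound}
N\le0.9\qquad\text{whenever}\qquad \mu/R_{\infty}\ge0.083\,.
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
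\section{Observational constraints}
\label{sec:constraints}

We now apply these results, modeling each source as a static spherical body.
We insert conservative limits on the measured quantities.
The resulting intervals are consequences of those inputs and are not statistical confidence intervals.

\subsection{Pericenter precession}

Eq.~\eqref{prec} favors orbits with large $M/r^{3}$, so an Earth satellite is more sensitive than Mercury.
The relativistic pericenter advance of LAGEOS II agrees with GR to better than $3\%$, including systematic errors~\cite{LP}.
With $M=4.435\times10^{-6}\,\text{km}$ and $r=1.216\times10^{4}\,\text{km}$, we find
\begin{align}
\label{lageos}
|\alpha|<4.6\times10^{15}\,\text{km}^{2}\qquad(n=2)\,.
\end{align}
This Solar System bound is more than $200$ times tighter than the Case I bound of Ref.~\cite{WHK}.
For $n=3$ the satellite gives no improvement.

\subsection{Mass and radius of PSR J0740+6620}

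Radio timing gives $M=(2.08\pm0.07)M_{\odot}$~\cite{Fonseca}, and X-ray pulse profiles give $R=12.49^{+1.28}_{-0.88}\,\text{km}$~\cite{Salmi}.
The radius was inferred with GR light bending, so we leave a wide margin and use only
\begin{align}
M\ge1.94\,M_{\odot}\,,\qquad R\le16\,\text{km}\,.
\end{align}
At these values the left-hand side of Eq.~\eqref{MR} is $1.95\times10^{-4}\,\text{km}^{-2}$.

For $n=2$, the right-hand side is $\frac29q_{c}+4q_{c}^{2}$, with lengths in km.
This requires $q_{c}>8.6\times10^{-4}\,\text{km}^{-2}$, and Eq.~\eqref{qc} gives
\begin{align}
\label{b1}
\alpha<2.0\times10^{2}\,\text{km}^{2}\qquad(n=2)\,.
\end{align}
For $n=3$, the right-hand side is $\frac{8}{25}q_{c}+\frac{64}{9}q_{c}^{2}$.
This requires $q_{c}>6.0\times10^{-4}\,\text{km}^{-2}$, and so
\begin{align}
\label{b2}
\alpha>-1.9\times10^{5}\,\text{km}^{4}\qquad(n=3)\,.
\end{align}
For general $n$, the right-hand side is below $\frac12q_{c}+16q_{c}^{2}$.
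Thus $q_{c}>3.8\times10^{-4}\,\text{km}^{-2}$, and $|\alpha|^{1/(2n-2)}<52\,\text{km}$ whenever $\beta<0$.

\subsection{Eddington flux of 4U 1820--30}

This hydrogen-free burster lies in the globular cluster NGC 6624.
Ref.~\cite{Ozel} reports
\begin{align}
F_{\rm td}=(5.98\pm0.66)\times10^{-8}\,\text{erg}\,\text{s}^{-1}\,\text{cm}^{-2}\,,
\quad
A_{\infty}=(89.9\pm15.9)\,(\text{km}/10\,\text{kpc})^{2}\,.
\end{align}
It adopts $f_{c}=1.40\pm0.05$ and two distance estimates, $7.6\pm0.4$ and $8.4\pm0.6\,\text{kpc}$.

For $\mu$, we take $F_{\rm td}$ two standard deviations low, $d=7.6\,\text{kpc}$, and $\kappa=0.18\,\text{cm}^{2}\,\text{g}^{-1}$.
This opacity is $10\%$ below the Thomson value, to allow for the Klein--Nishina reduction.
For $R_{\infty}$, we take $A_{\infty}$ two standard deviations high, $d=8.4\,\text{kpc}$, and $f_{c}=1.45$.
Eq.~\eqref{obs} then gives $1.71\,\text{km}$ and $19.5\,\text{km}$, and we adopt
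\begin{align}
\label{inputs}
\mu\ge1.7\,\text{km}\,,\qquad R_{\infty}\le20\,\text{km}\,,\qquad M\le3\,M_{\odot}\,.
\end{align}
The limit on $M$ is an assumption and does not come from the bursts.

Let $\beta>0$.
Since $\mu/R_{\infty}\ge0.085$, Eq.~\eqref{Nbound} gives $N\le0.9$.
Then $q(R)>8.27\times10^{-5}\,\text{km}^{-2}$ by Eq.~\eqref{qlow}, and $NM/\mu-1<1.35$.
Eq.~\eqref{Edd} yields
\begin{align}
\label{b3}
\alpha&>-8.2\times10^{3}\,\text{km}^{2}\qquad(n=2)\,,
\\
\label{b4}
\alpha&<6.6\times10^{7}\,\text{km}^{4}\qquad(n=3)\,,
\end{align}
and $|\alpha|^{1/(2n-2)}<110\,\text{km}$ for every $n$.
The assumed mass enters only linearly.
With $M\le5M_{\odot}$, for example, Eq.~\eqref{b3} becomes $\alpha>-1.8\times10^{4}\,\text{km}^{2}$.

The bursts also test $\beta<0$, with no assumed mass and no radius inferred in GR.
Using only $N<1$ in Eq.~\eqref{qlow}, we find $q_{c}\ge q(R)>3.58\times10^{-5}\,\text{km}^{-2}$.
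This gives $\alpha<4.7\times10^{3}\,\text{km}^{2}$ for $n=2$ and $\alpha>-5.3\times10^{7}\,\text{km}^{4}$ for $n=3$, independently of Eqs.~\eqref{b1} and \eqref{b2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:conclusions}

We have shown that the field outside a regular body in $f(Q)$ gravity is always the Case I solution and is fixed by the mass.
Neither Case II nor the Schwarzschild solution can occur.
In particular, the very small Case II intervals of Ref.~\cite{WHK} do not constrain the theory when the Sun and the Earth are treated as regular bodies.

This exterior obeys the exact inequalities \eqref{MR} and \eqref{Edd}, one for each sign of the coupling.
Combining Eqs.~\eqref{b1}, \eqref{b2}, \eqref{b3}, and \eqref{b4}, we obtain
\begin{align}
-8.2\times10^{3}\,\text{km}^{2}<\alpha&<2.0\times10^{2}\,\text{km}^{2}\qquad(n=2)\,,
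\\
-1.9\times10^{5}\,\text{km}^{4}<\alpha&<6.6\times10^{7}\,\text{km}^{4}\qquad(n=3)\,,
\end{align}
and $|\alpha|^{1/(2n-2)}<110\,\text{km}$ for all integers $n\ge2$.

\begin{table}[htbp]
\centering\setlength{\tabcolsep}{6pt}
\begin{tabular}{l c c}
\hline\hline
 & $\alpha/\text{km}^{2}$ for $n=2$ & $\alpha/\text{km}^{4}$ for $n=3$\\
\hline
Solar System, Case I~\cite{WHK} & $(-9.07\times10^{18},\ 1.01\times10^{18})$ & $(-4.43,\ 4.43)\times10^{40}$\\
LAGEOS II, this work & $(-4.6,\ 4.6)\times10^{15}$ & --\\
White dwarfs, medians~\cite{OSRP} & $-1.12\times10^{6}$ and $1.85\times10^{7}$ & --\\
Neutron stars, this work & $(-8.2\times10^{3},\ 2.0\times10^{2})$ & $(-1.9\times10^{5},\ 6.6\times10^{7})$\\
\hline\hline
\end{tabular}
\caption{Constraints on $\alpha$. The white-dwarf entries are posterior medians for each sign, so the corresponding credible limits on $|\alpha|$ are larger still.}
\label{tab}
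\end{table}

Table~\ref{tab} compares these results with earlier ones.
For $n=2$, our limits lie below the white-dwarf medians by factors of about $10^{2}$ for $\alpha<0$ and $10^{5}$ for $\alpha>0$.
They exclude the whole range $10^{4}\le|\alpha|/\text{km}^{2}\le10^{11}$ sampled in Ref.~\cite{OSRP}.

The upper limits quoted for quadratic $f(T)$ gravity in Ref.~\cite{LCZ} are numerically smaller than Eq.~\eqref{b1}.
Without GW190814, they range from $-7.6$ to $4.1\,\text{km}^{2}$ over four EOSs, and two of them exclude GR itself.
They therefore test the coupling and a chosen EOS together.
Our limits are two-sided and hold for any matter with nonnegative pressures.

The derivation does not cover rotation, connections that are not static, or fields that fail to be smooth in vacuum.
It also makes no statement about stability.
The numerical values depend on the inputs of Sec.~\ref{sec:constraints}, including the standard interpretation of the touchdown flux.
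A fit of pulse profiles and burst spectra in the exterior metric of Sec.~\ref{sec:exterior} would allow the margins taken here to be reduced.

\end{document}
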